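\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{equations}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{motivation}{Motivation}
\newtheorem*{summary}{Summary}
\numberwithin{equation}{thm}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\DR}{\mathrm{DR}}
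\newcommand{\Bet}{\mathrm B}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\HH}{\mathrm H}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}

\title{\textsc{Mixed Hodge structures on nonabelian cohomology}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Katzarkov, Pantev and Simpson conjectured in 2000 that the cohomology of a smooth projective variety with coefficients in a nonabelian mixed Hodge structure is again a nonabelian mixed Hodge structure. They verified this when the coefficients are the complexified $2$-sphere. We prove it for arbitrary coefficients. The problem is to control the torsion of the weight degeneration of a mapping stack. We show that this torsion is generated by an obstruction class, and that weights force it to be of first order. For connected coefficients we compute it from the cohomology ring of the variety.
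\end{abstract}

\tableofcontents

\subsection*{Introduction}

Let $X$ be a connected smooth projective variety over $\C$. Its nonabelian cohomology with coefficients in a geometric $n$-stack $V$ is the stack of maps from $X$ to $V$, where $X$ is taken in its Betti, de Rham or Dolbeault form. For $V=K(\mathbf G_a,n)$ one recovers ordinary cohomology, and for $V=BG$ the moduli of $G$-local systems. General coefficients also see the higher homotopy of $X$ together with the action of the fundamental group. Simpson defined the Hodge filtration on these stacks as a degeneration over an affine line with coordinate $\lambda$ (\cite{Si96,Si99}).

In \cite{KPS}, L.~Katzarkov, T.~Pantev and C.~Simpson added a weight filtration and defined \emph{nonabelian mixed Hodge structures}, or \emph{namhs}. The weight filtration is a second degeneration, with coordinate $t$, whose special fiber is the linear stack attached to a split mixed Hodge complex. That fiber is smooth, while nonabelian cohomology is usually singular, so one cannot ask the degeneration to be flat. The definition instead restricts the ideals $\Ann(t^m)$ which measure the failure of flatness.

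To a namhs $\cV$ they attach a mapping object $\uHom(X_M,\cV)$ carrying all the data of a namhs. The main conjecture of \cite{KPS} is that this object also satisfies the axioms. Part III of that paper proves it for one coefficient object, the complexified $2$-sphere. We prove it in general.

\begin{thmA}
Let $\cV$ be a nonabelian mixed Hodge structure for which $\uHom(X_M,\cV)$ is defined. Then $\uHom(X_M,\cV)$ is a nonabelian mixed Hodge structure.
\end{thmA}

Here ``defined'' means that the mapping stacks are geometric and have their usual analytic comparison (\ref{mapping}). This is established in \cite{KPS} under the hypothesis on the fundamental group of $\cV$ in which the conjecture is posed. Our argument does not otherwise use that hypothesis. It does not require $\cV$ to be connected, smooth, or flat in $t$.

When $\cV$ is flat in $t$, as it is if it is connected, we can say what the annihilator ideals are. Let $L_i$ be the $i$th homotopy group of the special fiber of $\cV$.

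\begin{thmB}
Suppose that $\cV$ is flat in $t$. Its reduction modulo $t^2$ and the cup product of $X$ determine a polynomial map
\[
\kappa_X:\bigoplus_i \HH^i(X,\R)\otimes L_i\longrightarrow\bigoplus_i \HH^{i+1}(X,\R)\otimes L_i .
\]
For each $m\geq1$, the ideal $\Ann(t^m)$ of $\uHom(X_M,\cV)$ maps isomorphically onto the ideal of the special fiber generated by the components of $\kappa_X$.
\end{thmB}

Thus the closure of the general fiber degenerates flatly to the locus $\kappa_X=0$ (\ref{flat}). For connected $\cV$ the equations are weighted homogeneous with positive weights. This is a ``generalized quadratic singularity'' statement of the kind anticipated in the introduction of \cite{KPS}.

Two comments on scope are in order. First, we use the annihilator conditions A1--A3 of \cite{KPS} in the form given in \ref{namhs}. That definition is a paraphrase, with our own labels, and our theorems are to be read with it. The authors of \cite{KPS} describe their list of conditions as provisional. For flat coefficients, \ref{equations} allows any other condition on these ideals to be tested directly. Second, we do not address the remaining conjectures of \cite{KPS}.

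\subsection*{Relation to other work}

The definitions, the construction of the mapping object and the case of the sphere are due to \cite{KPS}. That paper also suggests that a derived enhancement of the mapping stack should help with the annihilator ideals. We use only the obstruction class which such an enhancement would provide, and we construct it without derived geometry.

Mixed Hodge structures on homotopy groups go back to J.~Morgan and R.~Hain (\cite{Mo,Ha}). After \cite{KPS}, the subject developed mainly through structures on schematic and relative Malcev homotopy types, by Katzarkov, Pantev and B.~To\"en (\cite{KPT}) and by J.P.~Pridham (\cite{Pr11}). Those works use different notions of nonabelian Hodge structure. We know of no earlier proof of the conjecture for a general class of coefficients.

For representation varieties, W.~Goldman and J.~Millson proved quadraticity of singularities (\cite{GM}). Mixed Hodge structures on complete local rings were constructed by Pridham (\cite{Pr04}), by P.~Eyssidieux and Simpson (\cite{ES}) and by L.-C.~Lef\`evre (\cite{Le}). The idea of constraining equations by the weights of an obstruction space appears in \cite{Pr04}. These results concern the formal neighborhood of one representation, whereas we treat arbitrary $n$-stacks along the whole special fiber.

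The surjectivity argument in \ref{omega} is the one familiar from obstruction theories in the sense of \cite[\S4]{BF}. The induction in \ref{main} is modeled on P.~Deligne's proof that the weight spectral sequence degenerates at $E_2$ (\cite{De}).

\subsection*{Organization}

In \S1 we recall the definitions. In \S2 we attach an obstruction class to each infinitesimal lifting problem of a suitable kind (\ref{obstruction}), and we compare its Betti and de Rham versions (\ref{obscomparison}). In \S3 we turn these classes into a surjection from a free sheaf onto the $t$-torsion, modulo the torsion coming from the coefficients (\ref{omega}). In \S4 we apply Hodge theory to this surjection and prove the conjecture. In \S5 we compute the equations.

\subsection*{Notation and conventions}

\noindent\textsc{Stacks:}
Apart from completions, rings are of finite type over $\R$ or $\C$. Stacks are \'etale sheaves of $n$-groupoids, and none of them is derived. A \emph{geometric} stack is an Artin $n$-stack locally of finite type. A \emph{chart} is a smooth morphism from an affine scheme. Analytic spaces may be nonreduced. We use two standard properties of geometric stacks (\cite{TV,Pr12}, and \cite{PY} in the analytic case).
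\begin{itemize}
\item[(H)] If $A'\to A$ is a square-zero extension and $A''\to A$ is surjective, then
\[
V(A'\times_AA'')\simeq V(A')\times_{V(A)}V(A'').
\]
For Artinian $\C$-algebras and an analytic space $U$, the functor $A\mapsto V^{\an}(U\times\Spec A)$ has the same property.
\item[(S)] Smooth morphisms have the lifting property for square-zero extensions of affine schemes.
\end{itemize}

\noindent\textsc{Torsors:}
A \emph{pseudo-torsor} over $Y$ under a group stack $D$ is a stack $T\to Y$ with an action such that $D\times T\simeq T\times_YT$. It is a \emph{torsor} if it has sections locally. Torsors are classified by maps $Y\to BD$, and a torsor has a section if and only if its class is trivial (\cite{NSS}).

\smallskip
\noindent\textsc{Hodge structures:}
Hodge structures are real and may be infinite-dimensional. One of weight $a$ is a real vector space $M$ with a decomposition $M_\C=\bigoplus_{p+q=a}M^{p,q}$ such that $\overline{M^{p,q}}=M^{q,p}$. Its Rees module is $\xi(M):=\bigoplus_pF^pM_\C\,\lambda^{-p}$, a free graded $\C[\lambda]$-module. Graded $\C[\lambda]$-linear maps $\xi(M)\to\xi(M')$ correspond, by setting $\lambda=1$, to linear maps $M_\C\to M'_\C$ preserving $F$.

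\smallskip
\noindent\textsc{Degrees:}
\emph{Degree} refers to the grading given by the copy of $\Gm$ attached to the weight filtration, unless we say otherwise. The Rees module of an increasing filtration is $\bigoplus_kW_k\,t^k$. So the function $t$ has degree $1$, and $\mathrm{Gr}^W_k$ lies in degree $k$.

\section{Nonabelian mixed Hodge structures}

\begin{motivation}
In a mixed Hodge complex, the Hodge weight of a class is the sum of its degree for $W$ and its cohomological degree. The proof of the conjecture consists largely in keeping track of this shift, so we build it into the terminology.
\end{motivation}

\begin{summary}
We isolate the Hodge theory that we need (\ref{weights}), recall the definition of a namhs (\ref{pre}, \ref{namhs}), and describe the mapping object (\ref{mapping}).
\end{summary}

\begin{defn}
A \emph{graded Hodge structure of offset $s$} is a direct sum $M=\bigoplus_kM_k$ in which the part $M_k$ of degree $k$ is a Hodge structure of weight $k+s$. Offsets add under tensor product and change sign under duality. We place $\HH^j(X):=\HH^j(X,\R)$ in degree $0$, so that it has offset $j$.
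\end{defn}

\begin{lemma}\label{weights}
Let $M$ and $M'$ be Hodge structures of weights $a$ and $b$. Let $\phi:M\to M'$ be a real linear map whose complexification preserves $F$.
\begin{enumerate}
\item If $a>b$, then $\phi=0$.
\item If $a=b$, then the kernel, image and cokernel of $\phi$ are Hodge structures. Their Rees modules are the kernel, image and cokernel of $\xi(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi$ is real, it sends $M^{p,q}$ into $F^p\cap\overline F{}^q$. This intersection is zero if $p+q>b$, and it is $M'^{p,q}$ if $p+q=b$. In the second case $\phi$ respects the bigradings, and these split $F$.
\end{proof}

\begin{defn}[\cite{KPS}]\label{pre}
A \emph{pre-namhs} $\cV$ consists of:
\begin{enumerate}
\item a $\Gm^2$-equivariant geometric stack $V_\DR$ over $\Spec\C[\lambda,t]$;
\item a $\Gm$-equivariant geometric stack $V_\Bet$ over $\Spec\R[t]$;
\item an equivariant equivalence $\zeta:(V_\DR|_{\lambda=1})^\an\simeq(V_\Bet\otimes\C)^\an$ over the $t$-line.
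\end{enumerate}
We call $V_\DR$ and $V_\Bet$ its \emph{realizations}. The \emph{special fiber} $G_V$ of a realization $V$ is the closed substack $t=0$.

A \emph{Hodge linearization} of $\cV$ consists of finite-dimensional graded Hodge structures $L_i$ of offset $-i$, for $0\leq i\leq n$, and equivariant equivalences
\[
G_{V_\DR}\simeq\prod_iK(\xi(L_i),i),\qquad G_{V_\Bet}\simeq\prod_iK(L_i,i)
\]
under which $\zeta$ restricts to the identity. Here $K(-,i)$ is the Eilenberg--Mac\,Lane stack of a vector bundle, over $\Spec\C[\lambda]$ and $\Spec\R$ respectively.
\end{defn}

\begin{rmk}
In \cite{KPS}, a linearization identifies the special fiber with the Dold--Puppe stack of a complex, and the condition MHC asks that this be a split mixed Hodge complex. This gives a Hodge linearization in our sense. Indeed, strictness says that the Rees complex has free cohomology over $\C[\lambda]$, so both realizations of the complex split equivariantly. A map of complexes of vector spaces is determined up to homotopy by its effect on cohomology, so $\zeta$ becomes the identity. The offset $-i$ is the relation $h=w-i$ of \cite{KPS}.
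\end{rmk}

The special fiber is the product of the affine space $L_0$ with a smooth connected stack, and the inclusion of $L_0$ is a smooth cover. A coherent subsheaf of a free sheaf is determined by its restriction to this cover, so it is pulled back from $L_0$. We therefore identify subquotients of free sheaves on the special fiber with modules over $\Sym(L_0^\vee)$, or over $\xi(\Sym(L_0^\vee))$ in the de Rham realization. The algebra $\Sym(L_0^\vee)$ is a graded Hodge structure of offset $0$.

\begin{defn}\label{namhs}
Write $\Ann_V(t^m)\subseteq\cO_V$ for the kernel of multiplication by $t^m$. A \emph{namhs} is a pre-namhs with a Hodge linearization satisfying the following conditions.
\begin{itemize}[leftmargin=4em]
\item[(Stab)] In both realizations, $\Ann_V(t^m)=\Ann_V(t)$ for all $m\geq1$.
\item[(Hdg)] There is an ideal $K_\cV\subseteq\Sym(L_0^\vee)$ which is a graded Hodge substructure, such that the image of $\Ann_V(t)$ in $\cO_{G_V}$ is $K_\cV$ in the Betti realization and $\xi(K_\cV)$ in the de Rham realization.
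\item[(Orig)] The ideal $K_\cV$ vanishes at the origin of $L_0$.
\end{itemize}
\end{defn}

\begin{lemma}\label{stab}
Condition \textup{(Stab)} is equivalent to $\Ann_V(t)\cap t\cO_V=0$ in both realizations. For a namhs, $\Ann_V(t)$ maps isomorphically onto its image in $\cO_{G_V}$ and is generated by global sections. If moreover $L_0=0$, then $\Ann_V(t)=0$.
\end{lemma}

\begin{proof}
We have $\Ann_V(t)\cap t\cO_V=t\Ann_V(t^2)$. This vanishes exactly when $\Ann_V(t^2)=\Ann_V(t)$, and that equality implies (Stab) by induction. The second assertion follows from (Hdg). If $L_0=0$, then (Orig) gives $K_\cV=0$.
\end{proof}

\begin{defn}[\cite{KPS}]\label{mapping}
Let $X$ be a connected smooth projective variety, and let $\cV$ be a pre-namhs with a Hodge linearization.

Let $X_\Bet$ be the constant stack on the homotopy type of $X$. Let $X_\Hod\to\Spec\C[\lambda]$ be Simpson's Hodge stack (\cite{Si96,Si99}). It is the quotient of $X\times\Spec\C[\lambda]$ by the formal groupoid obtained from the deformation of the diagonal to its normal cone. In particular it is a colimit of affine schemes flat over $\C[\lambda]$. Its fiber at $\lambda=1$ is $X_\DR$. Its cohomology is computed by $(\Omega^\bullet_X[\lambda],\lambda d)$. By degeneration of the Hodge spectral sequence,
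\begin{equation}\label{cohomology}
\HH^j(X_\Hod,\cO\otimes M)=\xi(\HH^j(X))\otimes M,\qquad
\HH^j(X_\Bet,\cO\otimes M)=\HH^j(X)\otimes M
\end{equation}
for modules $M$ over $\C[\lambda]$ and $\R$ respectively. The de Rham isomorphism is induced by a morphism of analytic stacks $\pi:X_\DR^\an\to X_\Bet$.

The realizations of $\cH=\uHom(X_M,\cV)$ are the relative mapping stacks
\[
H_\DR(A)=\Map(X_\Hod\times_{\C[\lambda]}\Spec A,\,V_\DR),\qquad
H_\Bet(A)=\Map(X_\Bet\times\Spec A,\,V_\Bet),
\]
where the maps are taken over $\C[\lambda,t]$ and $\R[t]$. One may replace these by invariant open substacks containing the special fibers, for instance by imposing semistability. This changes nothing below.

We say that $\cH$ \emph{is defined} if these stacks are geometric and the relation
\begin{equation}\label{comparison}
\zeta\circ h^\an\simeq\zeta_\cH(h)^\an\circ\pi
\end{equation}
defines an analytic equivalence $\zeta_\cH$ making $\cH$ a pre-namhs.

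By \eqref{cohomology}, $\cH$ then has a Hodge linearization, whose $j$th term is $\bigoplus_i\HH^{i-j}(X)\otimes L_i$. This has offset $-j$, as it should.
\end{defn}

\section{Obstruction classes}

\setcounter{thm}{-1}
\begin{notation}\label{setup}
For the rest of the paper we fix the following.
\begin{enumerate}
\item $\cV$ is a namhs, $X$ is a connected smooth projective variety, and $\cH=\uHom(X_M,\cV)$ is defined.
\item $(\Lambda,Y,V,H)$ stands for either $(\C[\lambda],X_\Hod,V_\DR,H_\DR)$ or $(\R,X_\Bet,V_\Bet,H_\Bet)$. For a graded Hodge structure $M$, we write $M_\Lambda$ for $\xi(M)$ or $M$ accordingly. Tensor products of $\Lambda$-modules are over $\Lambda$, and points of $V$ and $H$ are taken over $\Lambda[t]$.
\item We put
\[
E:=\bigoplus_i\HH^i(X)\otimes L_i,\qquad
\Ob:=\bigoplus_i\HH^{i+1}(X)\otimes L_i,\qquad
Q:=\Sym(E^\vee).
\]
These have offsets $0$, $1$ and $0$.
\item $q:H\to V$ is evaluation at a fixed point of $X$, and $c:V\to H$ is the inclusion of the constant maps. On special fibers both are linear, and $q$ is the projection onto a factor. In particular $G_H\to G_V$ is smooth.
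\end{enumerate}
\end{notation}

\begin{motivation}
Little is known about the infinitesimal structure of $V$ away from its special fiber. If the kernel of a square-zero extension is killed by $t$, however, lifts differ by tangent vectors to $G_V$, and $G_V$ is linear. For such extensions the obstruction space of $H$ is the constant space $\Ob$.
\end{motivation}

\begin{summary}
We solve the lifting problem for algebras (\ref{presentation}), then for $V$ (\ref{liftV}), then for $H$ (\ref{obstruction}). Finally we compare the two realizations (\ref{obscomparison}).
\end{summary}

\begin{defn}
A \emph{thickening} is a surjection $A'\to A$ of $\Lambda[t]$-algebras whose kernel $M$ satisfies $M^2=0$ and $tM=0$. It determines an $A$-linear map
\[
\partial:\Ann_A(t)\to M,\qquad a\mapsto t\tilde a,
\]
where $\tilde a\in A'$ is any lift of $a$.
\end{defn}

\begin{lemma}\label{presentation}
Let $R\to B$ be a morphism of $\Lambda[t]$-algebras such that $B/t$ is smooth over $R/t$.
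\begin{enumerate}
\item Zariski locally near each point of $\Spec B/t$, we can write $B=P/I$ with $P$ smooth over $R$ and $I\subseteq tP$. We call this a \emph{presentation}.
\item For a presentation, $P/tI\to B$ is a thickening, and its map $\partial$ induces an isomorphism
\[
\theta:\Ann_B(t)/\Ann_R(t)B\xrightarrow{\ \sim\ }I/tI .
\]
\item Let $A'\to A$ be a thickening of $R$-algebras with kernel $M$, and let $\phi:B\to A$ be an $R$-morphism. Then $\phi$ extends to a morphism of thickenings $P/tI\to A'$. The induced map $I/tI\to M$ sends $\theta(b)$ to $\partial\phi(b)$. In particular, $\phi$ lifts to $A'$ if $\partial\phi$ vanishes on $\Ann_B(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=R[x_1,\dots,x_r]/I_0$. Near the given point, the smooth $R/t$-scheme $\Spec B/t$ is cut out by the reductions of elements $g_1,\dots,g_e\in I_0$ with independent differentials. A suitable localization $P$ of $R[x]/(g_1,\dots,g_e)$ is smooth over $R$. It surjects onto the corresponding localization of $B$, and this surjection is an isomorphism modulo $t$. This proves (i).

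We have $I^2\subseteq tI$, so $P/tI\to B$ is a thickening. Its map $\partial$ is surjective because $I\subseteq tP$. An element $b$ lies in the kernel of $\partial$ if and only if $t\tilde b=ti$ for some $i\in I$, where $\tilde b\in P$ lifts $b$. This says that $b$ has a lift in $\Ann_P(t)$. By flatness, $\Ann_P(t)=\Ann_R(t)P$. This proves (ii).

Since $P$ is smooth over $R$, the composite $P\to B\to A$ lifts to $\psi:P\to A'$. Then $\psi(I)\subseteq M$, so $\psi(tI)=0$. Also $\psi(t\tilde b)=t\psi(\tilde b)=\partial\phi(b)$. If these elements all vanish, then $\psi(I)=0$. This proves (iii).
\end{proof}

For a $\Lambda$-module $M$, put $D(M):=\prod_iK((L_i)_\Lambda\otimes M,i)$, a product of Eilenberg--Mac\,Lane spaces with its usual group structure. The functor $D$ is additive, and $G_V(A)=D(A)$ for each $\Lambda$-algebra $A$.

\begin{lemma}\label{liftV}
Let $A'\to A$ be a thickening with kernel $M$.
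\begin{enumerate}
\item The map $V(A')\to V(A)$ is a pseudo-torsor under $D(M)$, naturally in the thickening.
\item A point $v\in V(A)$ lifts to $A'$ if and only if $\partial(v^*r)=0$ for every global section $r$ of $\Ann_V(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar A=A/t$. The trivial square-zero extension $\bar A\oplus M$ is an abelian group object in $\Lambda[t]$-algebras over $\bar A$. It acts on $A'$ by addition, and the action gives an isomorphism
\[
A'\times_{\bar A}(\bar A\oplus M)\simeq A'\times_AA'.
\]
By (H), $V$ preserves these fiber products and their iterates. So $V(A')\to V(A)$ is a pseudo-torsor under the group $V(\bar A\oplus M)\to V(\bar A)$. Since $t$ vanishes in $\bar A\oplus M$, this group is $D(\bar A)\times D(M)\to D(\bar A)$. This proves (i).

If $v'$ lifts $v$, then $v'^*r$ is a lift of $v^*r$ killed by $t$. So the condition in (ii) is necessary.

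Suppose that it holds. We first find lifts \'etale locally on $\Spec A$. Where $t$ is invertible we have $M=0$, and there is nothing to prove. Near a point with $t=0$, we may assume that $v$ factors through a chart $\Spec B\to V$. The algebra $B/t$ is smooth over $\Lambda$, so we may assume that $B$ has a presentation over $R=\Lambda[t]$. By \ref{stab}, $\Ann_B(t)$ is generated by global sections of $\Ann_V(t)$. Hence \ref{presentation}(iii) gives a lift.

The lifts of $v$ thus form a torsor on the \'etale site of $\Spec A$. Its class lies in $\bigoplus_i\HH^{i+1}(\Spec A,(L_i)_\Lambda\otimes M)$, which is zero.
\end{proof}

\begin{prop}\label{obstruction}
Let $A'\to A$ be a thickening with kernel $M$. Let $h\in H(A)$ be a point such that $q(h)$ lifts to $V(A')$. There is a class
\[
o(h,A')\in\Ob_\Lambda\otimes M
\]
which vanishes if and only if $h$ lifts to $H(A')$. It is natural for morphisms of thickenings and compatible with the torus actions.
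\end{prop}

\begin{proof}
We work on the \'etale site of affine schemes flat over $\Lambda$. For a $\Lambda[t]$-algebra $A$, let $V^A$ be the stack $\Spec C\mapsto V(C\otimes A)$ on this site. Since $Y$ is a colimit of objects of the site, $h$ is a morphism $Y\to V^A$. Its lifts are the sections of
\[
T_h:=Y\times_{V^A}V^{A'}\longrightarrow Y .
\]
For $C$ flat over $\Lambda$, the map $C\otimes A'\to C\otimes A$ is a thickening with kernel $C\otimes M$. By \ref{liftV}(i), $T_h$ is a pseudo-torsor under the group stack $D(\cO\otimes M)$.

We claim that it is a torsor. Let $r$ be a global section of $\Ann_V(t)$. Since $X$ is connected, \eqref{cohomology} gives $\HH^0(Y,\cO\otimes A)=A$. So the function $h^*r$ is constant, equal to its value $a=q(h)^*r$ at the base point. Since $q(h)$ lifts, $\partial a=0$. For any $\Spec C\to Y$, the resulting point $v\in V(C\otimes A)$ therefore satisfies
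\[
\partial(v^*r)=1\otimes\partial a=0 .
\]
It lifts by \ref{liftV}(ii), which proves the claim.

Let $o(h,A')$ be the class of $T_h$ in
\[
\pi_0\Map\bigl(Y,BD(\cO\otimes M)\bigr)
=\bigoplus_i\HH^{i+1}\bigl(Y,\cO\otimes(L_i)_\Lambda\otimes M\bigr)
=\Ob_\Lambda\otimes M .
\]
It vanishes if and only if $T_h$ has a section. A morphism of thickenings induces an equivariant morphism of torsors, which gives naturality. An element of the torus transports $Y$, $V$, the linearization and the thickening simultaneously, so it transports $T_h$ and its class.
\end{proof}

\begin{prop}\label{obscomparison}
Let $A'\to A$ be a thickening of Artinian local $\C[t]$-algebras in which $t$ is nilpotent, with kernel $M$. Regard it as a thickening over $\R[t]$, and also over $\C[\lambda,t]$ by setting $\lambda=1$. Let $h\in H_\DR(A)$ be such that $q(h)$ lifts to $A'$. Then
\[
o(h,A')=o(\zeta_\cH h,A')\quad\text{in }\Ob_\C\otimes_\C M .
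\]
\end{prop}

\begin{proof}
A geometric stack and its analytification have the same Artinian points, and $\zeta_\cH$ commutes with $q$. So the right-hand side is defined.

Use $\zeta$ to identify the two analytic stacks of \ref{pre}(iii), and call the result $\mathsf V$. Put $\mathsf V^A(U)=\mathsf V(U\times\Spec A)$ for an analytic space $U$. The proof of \ref{liftV}(i) uses only (H) and the linearization. It therefore makes $\mathsf V^{A'}\to\mathsf V^A$ a pseudo-torsor under $\prod_iK(\cO^\an\otimes L_i\otimes M,i)$. Since $\zeta$ is the identity on special fibers, both realizations give the same structure.

Let $\mathsf T$ be the pullback of this pseudo-torsor along $h^\an:X_\DR^\an\to\mathsf V^A$. Analytification of lifts gives an equivariant map $T_h^\an\to\mathsf T$. By \eqref{comparison}, it also gives an equivariant map $\pi^*T_{\zeta_\cH h}^\an\to\mathsf T$. Thus $\mathsf T$ is a torsor, and its class is the image of both obstruction classes under the maps
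\[
\HH^\bullet(X_\DR,\cO)\longrightarrow\HH^\bullet(X_\DR^\an,\cO^\an)\xleftarrow{\ \pi^*\ }\HH^\bullet(X,\C).
\]
These are isomorphisms, and together they form the de Rham isomorphism.
\end{proof}

\section{Generating the torsion}

\setcounter{thm}{-1}
\begin{notation}
Put $\cA:=\Ann_H(t)$. Let $\cA'\subseteq\cA$ be the ideal generated by the pullback of $\Ann_V(t)$ along $q$, and put $\cN:=\cA/\cA'$. These are coherent sheaves killed by $t$, so we view them as sheaves on $G_H$.

A \emph{presented chart} consists of a chart $\Spec R\to V$, a chart $\Spec B\to H\times_V\Spec R$, and a presentation $B=P/I$ over $R$. Since $G_H\to G_V$ is smooth, presented charts cover $G_H$ by \ref{presentation}(i). On such a chart we write $h_B\in H(B)$ for the tautological point. We have $\cN(B)=\Ann_B(t)/\Ann_R(t)B$.
\end{notation}

\begin{motivation}
An obstruction space bounds the equations of a moduli problem. In a presented chart all equations are divisible by $t$, and dividing by $t$ turns them into torsion. So the obstruction space bounds the torsion. Unlike a system of equations, the torsion is intrinsic, and it can be compared across realizations.
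\end{motivation}

\begin{summary}
We construct a surjection from a free sheaf onto $\cN$ (\ref{omega}), and show that it is the same in the two realizations (\ref{omegacomparison}).
\end{summary}

\begin{prop}\label{omega}
There is a unique section $\omega$ of $\Ob_\Lambda\otimes\cN$ with the following property. For every presented chart, every thickening $A'\to A$ of $R$-algebras, and every $R$-morphism $\phi:B\to A$,
\begin{equation}\label{universal}
o(\phi(h_B),A')=(1\otimes\partial\phi)(\omega|_B).
\end{equation}
The associated morphism
\[
\omega:\Ob_\Lambda^\vee\otimes\cO_{G_H}\longrightarrow\cN
\]
is surjective and lowers degrees by $1$. In the de Rham realization it is equivariant for the Hodge copy of $\Gm$.
\end{prop}

\begin{proof}
Both sides of \eqref{universal} make sense because $A'$ is an $R$-algebra. Indeed, this provides a lift of $q(\phi(h_B))$, and it implies that $\partial\phi$ kills $\Ann_R(t)B$.

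\emph{Construction.} For the thickening $P/tI\to B$, formula \eqref{universal} forces
\[
\omega|_B=(1\otimes\theta^{-1})\,o(h_B,P/tI).
\]
Take this as the definition. Then \eqref{universal} holds in general, by \ref{presentation}(iii) and the naturality of $o$.

Let $(R_1,B_1)\to(R_2,B_2)$ be a morphism between the pairs of rings underlying two presented charts, compatible with the maps to $V$ and $H$. Apply \eqref{universal} for the first chart to the thickening $P_2/tI_2\to B_2$. It shows that $\omega|_{B_1}$ maps to $\omega|_{B_2}$. The special fiber of the fiber product of two presented charts over $H$ is covered by presented charts mapping to both. So the local sections descend to $G_H$.

\emph{Homogeneity.} The classes $o$ are compatible with the torus actions. The map $\theta$ is multiplication by $t$, which has degree $1$ and is invariant under the Hodge copy of $\Gm$. This gives the assertions about degrees and equivariance.

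\emph{Surjectivity.} Fix a presented chart. Let $I'$ be the ideal between $tI$ and $I$ such that $I'/tI$ is the image of $\theta\circ\omega$. By naturality, $o(h_B,P/I')=0$. So $h_B$ lifts to $H(P/I')$. The morphism $\Spec B\to H$ is smooth, so (S) gives a $\Lambda[t]$-algebra section $\sigma:B\to P/I'$ of the projection.

Let $\delta:P\to I/I'$ be the quotient map $P\to P/I'$ minus the composite of $P\to B$ with $\sigma$. It is $\Lambda[t]$-linear, and its restriction to $I$ is the quotient map onto $I/I'$. But $t$ kills $I/I'$, so $\delta$ vanishes on $tP$, which contains $I$. Hence $I=I'$.
\end{proof}

The Hodge copy of $\Gm$ identifies the part of $H_\DR$ over $\lambda\neq0$ with $H_\DR|_{\lambda=1}\times\Gm$, and likewise for $V_\DR$. So the formation of $\cA$, $\cA'$ and $\cN$ commutes with restriction to $\lambda=1$. By flatness, it also commutes with complexification and analytification. Thus $\zeta_\cH$ identifies the analytifications of $\cN_\DR|_{\lambda=1}$ and $\cN_\Bet\otimes\C$.

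\begin{prop}\label{omegacomparison}
Under this identification, $(\omega_\DR|_{\lambda=1})^\an=(\omega_\Bet\otimes\C)^\an$.
\end{prop}

\begin{proof}
By naturality of $o$, the two sections satisfy \eqref{universal} for presented charts of $H_\DR|_{\lambda=1}$ and of $H_\Bet\otimes\C$ respectively.

Let $(R_1,P_1,B_1)$ be a presented chart of $H_\DR|_{\lambda=1}$. Let $z$ be a closed point of $\Spec B_1/t$, with maximal ideal $\mathfrak m\subseteq P_1$. Smooth covers have analytic local sections. So $\zeta$ and $\zeta_\cH$ lift, near $z$ and its image in $\Spec R_1$, to compatible analytic maps into a presented chart $(R_2,P_2,B_2)$ of $H_\Bet\otimes\C$. Completing, we obtain compatible morphisms
\[
R_2\to\widehat R_1,\qquad\phi:B_2\to\widehat B_1 .
\]
Coherent analytic stalks embed in their completions. It therefore suffices to show that
\[
\eta:=\omega_\DR|_{B_1}-\phi(\omega_\Bet|_{B_2})\in\Ob_\C\otimes_\C\cN(\widehat B_1)
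\]
is zero.

For $m\geq1$, consider the Artinian thickening
\[
A'_m:=P_1/(tI_1+\mathfrak m^m)\longrightarrow A_m:=P_1/(I_1+\mathfrak m^m),
\]
and write $\partial_m$ for its map $\partial$. It is a thickening of $R_1$-algebras and of $R_2$-algebras. The $A_m$-points defined by $B_1$ and by $B_2$ correspond under $\zeta_\cH$. By \ref{obscomparison} they have the same obstruction class, so \eqref{universal} gives $(1\otimes\partial_m)(\eta)=0$.

Under $\theta:\cN(\widehat B_1)\simeq\widehat I_1/t\widehat I_1$, the map $\partial_m$ is reduction modulo $t\widehat I_1+\widehat{\mathfrak m}^m$. The intersection of these ideals over all $m$ is $t\widehat I_1$, by Krull's theorem. So $\eta=0$.
\end{proof}

\section{Weights}

\begin{motivation}
The source of $\omega$ has offset $-1$, while functions on $G_H$ have offset $0$. One division by $t$ makes up the difference exactly. Torsion of higher order would allow further divisions by $t$, and would produce a nonzero map of Hodge structures that lowers weights.
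\end{motivation}

\begin{summary}
We prove the conjecture (\ref{main}) and deduce that the weight degeneration is the union of its special fiber with a flat family (\ref{flat}).
\end{summary}

\begin{thm}\label{main}
Let $X$ be a connected smooth projective variety, and let $\cV$ be a namhs for which $\cH=\uHom(X_M,\cV)$ is defined. Then $\cH$ is a namhs.
\end{thm}

\begin{proof}
The Hodge linearization was given in \ref{mapping}. We check the three conditions of \ref{namhs}, working in both realizations at once. Write $\cO=\cO_H$ and $G=G_H$. Recall that subquotients of free sheaves on $G$ are identified with $Q_\Lambda$-modules.

Let $\cK_m\subseteq\cO_G$ be the image of $\Ann_H(t^m)$. If $t^ma=t^{m+1}b$, then $a-tb$ is killed by $t^m$. So multiplication by $t^m$ induces an isomorphism
\begin{equation}\label{graded}
\cO_G/\cK_m\xrightarrow{\ \sim\ }t^m\cO/t^{m+1}\cO ,
\end{equation}
which raises degrees by $m$.

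\emph{Step 1: the torsion coming from $\cV$.}
By \ref{stab}, $\Ann_V(t)$ injects into $\cO_{G_V}$. Since $G\to G_V$ is flat, the composite
\[
q^*\Ann_V(t)\twoheadrightarrow\cA'\longrightarrow\cO_G
\]
is injective. Hence $\cA'\cap t\cO=0$.

Write $E=L_0\oplus E'$, where $E'$ is the sum of the terms with $i>0$. By (Hdg) for $\cV$, the image of $\cA'$ in $\cO_G$ is $J_\Lambda$, where
\[
J:=K_\cV\otimes\Sym(E'^\vee)\subseteq Q .
\]
This is a graded Hodge substructure. The natural map $\cN\to\cO_G/J_\Lambda$ has image $\cK_1/J_\Lambda$. Its kernel is $((\cA\cap t\cO)+\cA')/\cA'$, which is isomorphic to $\cA\cap t\cO$. So we have an exact sequence
\begin{equation}\label{sequence}
0\longrightarrow\cA\cap t\cO\longrightarrow\cN\longrightarrow\cK_1/J_\Lambda\longrightarrow0 .
\end{equation}

\emph{Step 2: condition \textup{(Hdg)}.}
Compose $\omega$ with $\cN\to\cO_G/J_\Lambda$ to obtain
\[
d_1:(\Ob^\vee\otimes Q)_\Lambda\longrightarrow(Q/J)_\Lambda .
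\]
By \ref{omegacomparison}, the de Rham version at $\lambda=1$ and the complexified Betti version have the same analytification, so they are equal. The Betti version is real. The de Rham version is a graded map of Rees modules, so it preserves $F$.

The map $d_1$ sends $(\Ob^\vee\otimes Q)_k$ to $(Q/J)_{k-1}$, and both of these have weight $k-1$. By \ref{weights}(ii), the Betti version has kernel $Z$ and image $K/J$ for graded Hodge substructures
\[
Z\subseteq\Ob^\vee\otimes Q,\qquad J\subseteq K\subseteq Q ,
\]
and the de Rham version has kernel $\xi(Z)$ and image $\xi(K/J)$. Since $\omega$ is surjective, the image of $d_1$ is $\cK_1/J_\Lambda$. Thus $\cK_1=K_\Lambda$ in both realizations. This is (Hdg), with $K_\cH=K$.

\emph{Step 3: condition \textup{(Stab)}.}
By \eqref{sequence}, $\omega$ restricts to a surjection
\[
\omega':Z_\Lambda\twoheadrightarrow\cA\cap t\cO .
\]
We show by induction on $m\geq1$ that $\cA\cap t\cO\subseteq t^m\cO$ in both realizations. The case $m=1$ is trivial. Assume the assertion for $m$.

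First, $\cK_m=\cK_1$. Indeed, let $2\leq j\leq m$, and let $a$ be a local section of $\cO$ killed by $t^j$. Then $t^{j-1}a$ lies in $\cA\cap t\cO$, hence in $t^j\cO$. By \eqref{graded}, the image of $a$ lies in $\cK_{j-1}$. So $\cK_j=\cK_{j-1}$.

Composing $\omega'$ with reduction modulo $t^{m+1}$ and the inverse of \eqref{graded} therefore gives
\[
d_{m+1}:Z_\Lambda\longrightarrow t^m\cO/t^{m+1}\cO\simeq(Q/K)_\Lambda .
\]
This map is built from $\omega$, the ideals $\cA$ and $\cA'$, and multiplication by $t$. All of these are respected by $\zeta_\cH$. So, as in Step 2, the de Rham version at $\lambda=1$ is the complexification of the Betti version, and this real map preserves $F$.

It sends $Z_k$, of weight $k-1$, to $(Q/K)_{k-1-m}$, of weight $k-1-m$. By \ref{weights}(i) it is zero. The de Rham version is a graded map of Rees modules, so it is determined by its value at $\lambda=1$, and it is zero too. Since $\omega'$ is surjective, $\cA\cap t\cO\subseteq t^{m+1}\cO$. This completes the induction.

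By Krull's theorem, the stalk of $\cA\cap t\cO$ vanishes at every point of a chart at which $t=0$. It vanishes at the other points because it is killed by $t$. So $\cA\cap t\cO=0$, and (Stab) follows from \ref{stab}.

\emph{Step 4: condition \textup{(Orig)}.}
Pullback along $c:V\to H$ sends $\Ann_H(t)$ into $\Ann_V(t)$. So it sends $K$ into $K_\cV$. On special fibers $c$ takes the origin to the origin. Since $K_\cV$ vanishes there, so does $K$.
\end{proof}

\begin{cor}\label{flat}
Let $H^\flat\subseteq H$ be the closed substack defined by $\Ann_H(t)$, and let $\Gamma\subseteq G_H$ be the one defined by $(K_\cH)_\Lambda$. Then:
\begin{enumerate}
\item $H^\flat$ is the schematic closure of the locus $t\neq0$, and its special fiber is $\Gamma$;
\item $\cO_H=\cO_{G_H}\times_{\cO_\Gamma}\cO_{H^\flat}$;
\item $H^\flat$ is flat over $\Lambda[t]$ at every point of $\Gamma$.
\end{enumerate}
\end{cor}

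\begin{proof}
The schematic closure is defined by $\bigcup_m\Ann_H(t^m)$, so (i) follows from (Stab) and (Hdg). Assertion (ii) says that $t\cO_H\cap\Ann_H(t)=0$. For (iii), $t$ is a nonzerodivisor on $H^\flat$, and $\Gamma$ is flat over $\Lambda$ because $(Q/K_\cH)_\Lambda$ is a free $\Lambda$-module. The local criterion for flatness applies.
\end{proof}

\section{Equations}

\setcounter{thm}{-1}
\begin{notation}
In this section $\cV$ is flat in $t$, that is, $\Ann_V(t)=0$. By \ref{stab}, this holds whenever $\cV$ is connected. We work in the Betti realization, which determines $K_\cH$.
\end{notation}

\begin{motivation}
By \ref{main}, all the torsion is visible modulo $t^2$. A first-order deformation of a product of Eilenberg--Mac\,Lane stacks is given by a cohomology operation, and in characteristic zero such operations are polynomials in the cup product.
\end{motivation}

\begin{summary}
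We attach polynomials to $\cV$ (\ref{kappa}), show that they generate the annihilator ideals (\ref{equations}), and observe that all weighted homogeneous systems of equations occur (\ref{example}).
\end{summary}

\begin{defn}\label{kappa}
For an $\R$-algebra $A$, the map $A[t]/t^2\to A$ is a thickening. By \ref{liftV}, the stack $A\mapsto V(A[t]/t^2)$ is a torsor over $G_V$ under $D(\cO)$. Let
\[
k=(k_i)\in\bigoplus_i\HH^{i+1}(G_V,\cO)\otimes L_i
\]
be its class.

In characteristic zero, $\HH^\bullet(G_V,\cO)$ is the free graded-commutative algebra on the spaces $L_j^\vee$, placed in cohomological degree $j$ (see \cite[\S2.2]{To}). An element $a\in E=\bigoplus_j\HH^j(X)\otimes L_j$ thus defines an algebra morphism $\HH^\bullet(G_V,\cO)\to\HH^\bullet(X)$. Let $\kappa_X(a)\in\Ob$ be the image of $k$ under it. This defines a polynomial map
\[
\kappa_X:E\longrightarrow\Ob ,
\]
which depends on $X$ only through its cohomology ring.
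\end{defn}

\begin{thm}\label{equations}
The ideal $K_\cH\subseteq Q$ is generated by the components of $\kappa_X$. In either realization and for every $m\geq1$, the ideal $\Ann_H(t^m)$ maps isomorphically onto $(K_\cH)_\Lambda$.

If the coordinates on $\HH^i(X)\otimes L_i$ are given weight $i$, then the components of $\kappa_X$ in $\HH^{i+1}(X)\otimes L_i$ are homogeneous of weight $i+1$.
\end{thm}

\begin{proof}
Let $h\in H(Q)$ be the tautological point $\Spec Q=E\to G_H$, and consider the thickening $Q[t]/t^2\to Q$. The torsor $T_h$ of \ref{obstruction} is the pullback of the torsor of \ref{kappa} along $X_\Bet\times E\to G_V$. Pullback is multiplicative on cohomology, so
\[
o(h,Q[t]/t^2)=t\,\kappa_X\in\Ob\otimes tQ .
\]

\'Etale locally on $E$, the point $h$ factors through a presented chart, say by $\phi:B\to A$ with $A$ \'etale over $Q$. Since $\Ann_R(t)=0$, \ref{presentation}(iii) shows that $R\to A$ lifts locally to $A[t]/t^2$. So \eqref{universal} applies. For this thickening $\partial\phi(b)=t\,\phi(b)$. It follows that $\kappa_X$ is the image of $\omega$ in $\Ob\otimes Q$.

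In other words, the map $d_1$ in the proof of \ref{main} sends $u\in\Ob^\vee$ to $u\circ\kappa_X$. Here $J=0$, so the image of $d_1$ is $K_\cH$. This proves the first assertion. The second follows from \ref{main} and \ref{stab}. The third holds because $k_i$ has cohomological degree $i+1$.
\end{proof}

If only $L_1$ is nonzero, the equations are quadratic, as in the theorem of Goldman and Millson. For higher coefficients they can be arbitrary.

\begin{ex}\label{example}
Let $f_1,\dots,f_r\in\R[x_1,\dots,x_s]$ be homogeneous of weights $b_l\geq2$, where $x_j$ has weight $e_j\geq1$. Place the Tate structures $\R(e_j)$ in degree $0$ and $\R(b_l)$ in degree $-1$. In each realization, let $V$ be the homotopy fiber of the equivariant morphism
\[
(tf_1,\dots,tf_r):\prod_jK\bigl(\R(e_j)_\Lambda,2e_j\bigr)\longrightarrow\prod_lK\bigl(\R(b_l)_\Lambda,2b_l\bigr)
\]
of stacks over $\Lambda[t]$. It is smooth over $\Lambda[t]$.

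At $t=0$ the morphism is zero, so the special fiber is a product of Eilenberg--Mac\,Lane stacks. Its homotopy groups are $\R(e_j)\subseteq L_{2e_j}$ and $\R(b_l)\subseteq L_{2b_l-1}$, which have the required offsets. We obtain a connected namhs whose class $k$ is $(f_1,\dots,f_r)$, up to sign. The case $r=s=e_1=1$ and $f_1=x_1^2$ is the complexified $2$-sphere.

Take $X=\mathbf P^N$ with $N\geq e_j,b_l$ for all $j$ and $l$. Then $E=\R^s$, and \ref{equations} gives
\[
K_\cH=(f_1,\dots,f_r).
\]
For instance, the ideal $(x_2^2-x_1^4)$ occurs. So the ideals $K_\cH$ need not be generated by quadrics, and they need not be stable under scalar multiplication on $E$. Neither property can be imposed on a class of objects that contains the connected namhs and is closed under $\uHom(X_M,-)$.
\end{ex}

\end{document}
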